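\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Poi}{\mathrm{Poi}}
\DeclareMathOperator{\cost}{cost}

\title{Approximating the Majority Dimension Beyond $\sqrt n$\\ is Planted-Clique-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{majority dimension} of a tournament is the least number of voters whose pairwise majority relation equals the tournament. Computing it was recently shown to be NP-hard, but that result only separates three voters from five. We determine the exponent of the best polynomial-time approximation ratio under a planted clique hypothesis. If planted cliques are hard to detect at edge density $1/\log^2 n$, then no polynomial-time algorithm can tell tournaments on $n$ alternatives that are induced by $n^{1/2+\varepsilon}$ voters from those that need $\Omega(n/\log n)$ voters, the largest possible order. On the other hand, $O(k^2\log^3 n)$ voters can be found in polynomial time whenever $k$ voters suffice. The optimal ratio is thus $n^{1/2+o(1)}$. The classical hypothesis at density $1/2$ already excludes the ratio $n^{1/4-\varepsilon}$.
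\end{abstract}

\section{Introduction}\label{sec:intro}

How many voters does it take to explain a given pattern of pairwise majorities? Every tournament is the majority relation of some preference profile \citep{McG53}. A tournament is called \emph{$k$-inducible} if $k$ voters can produce it, and the least such $k$ is its \emph{majority dimension} \citep{BBG19}. The largest majority dimension of a tournament on $n$ alternatives is $\Theta(n/\log n)$ \citep{Ste59,EM64}. The lower bound comes from counting and gives no information on any particular tournament. Exact values have been obtained by computer search for small tournaments \citep{BBG19,CH26}. For large ones, the usual method is to weight the arcs and show that every linear order agrees with barely more than half of the weight. By a theorem of \citet{Alo02}, this never proves that more than $O(\sqrt n)$ voters are needed.

\citet{BF26} recently settled the complexity of the exact problem: $k$-inducibility is NP-complete for each fixed $k\ge3$. Because the majority dimension of a tournament is odd, their theorem excludes approximation ratios below $5/3$. We know of no published hardness result with a larger gap. In particular, it remained conceivable that the order of magnitude of the majority dimension is easy to compute. For the dimension of a partial order, where unanimity takes the place of majority, the NP-completeness theorem of \citet{Yan82} was eventually strengthened to hardness of approximation within $n^{1-\varepsilon}$ \citep{CLN13}. We show that, under a planted clique hypothesis, the corresponding exponent for majority rule is~$1/2$.

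The hypothesis $\PC(p)$ states that no polynomial-time algorithm detects a clique of size $n^{1/2-\alpha}$ planted in the random graph $G(n,p)$, for any fixed $\alpha>0$; see Definition~\ref{def:pc}. The case $p=1/2$ goes back to \citet{Jer92} and \citet{Kuc95} and is a standard assumption of average-case complexity. The hypothesis gets stronger as $p$ decreases. \citet{HWX15} assume it for all constant $p\le1/2$, and a planted clique assumption at the much smaller density $2^{-\log^{0.99}n}$ appears in work of \citet{ABW10}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, there is a $\delta>0$ such that the following holds for tournaments on $n$ alternatives.
\begin{enumerate}[label=(\alph*)]
\item Under $\PC(1/\log^2n)$, no randomized polynomial-time algorithm distinguishes majority dimension at most $n^{1/2+\varepsilon}$ from majority dimension at least $\delta n/\log n$.
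\item Under $\PC(1/2)$, no randomized polynomial-time algorithm distinguishes majority dimension at most $n^{3/4+\varepsilon}$ from majority dimension at least $\delta n/\log n$.
\end{enumerate}
\end{theorem}

Both sides of the gap in (a) are essentially optimal. No tournament needs more than $O(n/\log n)$ voters, and the exponent $1/2$ cannot be lowered because of the following unconditional result.

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that, given a tournament on $n\ge2$ alternatives with majority dimension $k$, returns a profile of $O(\min\{k^2\log^3n,\,n\})$ voters that induces it. Its approximation ratio is $O(\sqrt n\log^{3/2}n)$.
\end{theorem}

Theorem~\ref{thm:alg} is proved in Appendix~\ref{app:alg}. It is a short combination of boosting \citep{FS97} with the approach of \citet{CMM07} to the maximum acyclic subgraph problem. The main work lies in Theorem~\ref{thm:main}.

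We note three consequences under $\PC(1/\log^2n)$. First, the best polynomial-time approximation ratio is $n^{1/2+o(1)}$, whether one asks for a profile or only for an estimate of the number of voters. Second, the quadratic loss in Theorem~\ref{thm:alg} is necessary at every polynomial scale. For each $\beta\in(0,1/2]$, padding the hard instances by (V3) below shows that dimension at most $n^\beta$ cannot be told from dimension at least $n^{2\beta-\varepsilon}$. Third, every efficient method for proving lower bounds has a square-root barrier in the worst case. Any lower bound that is computable in polynomial time stays below $n^{1/2+\varepsilon}$ on infinitely many tournaments of dimension $\Omega(n/\log n)$. These statements rest on an average-case assumption. We do not prove NP-hardness of a polynomial gap, and we do not know whether $\PC(1/2)$ suffices for part~(a).

The proof of Theorem~\ref{thm:main} constructs two distributions of tournaments that no efficient algorithm can tell apart. The first is obtained by superimposing $n^{1+O(\alpha)}$ random cliques of size $n^{1/2-O(\alpha)}$. Each alternative lies in only $n^{1/2+O(\alpha)}$ of them, and two voters can represent many cliques at once. The second contains independent noise on every pair and needs many voters by counting. There are two obstacles. The first is that a single planted clique can already be detected with non-negligible advantage by counting edges, so a direct hybrid argument over that many cliques fails. We therefore mix cliques of several sizes, with frequencies taken from a formula for numerical differentiation, so that all statistics on few vertices agree in the two distributions. The second obstacle is that cliques can only be hidden in noise, whereas a tournament with few voters has almost no room for noise. We therefore arrange the cliques in layers of doubling weight. Each layer looks like noise and can hide the next one. Only the lightest layer is true noise, and in part~(a) it does not affect a single arc with high probability.

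The proof uses several earlier ideas. \citet{HS24} and \citet{NR25} amplified the hardness of planted clique by resampling vertices. The latter showed that efficient tests are essentially no better than their low-degree parts, and they obtained very hard planted distributions by matching moments. Our Lemma~\ref{lem:single} adapts their method; we prove it from scratch in the form and at the densities we need. The entrywise change of distribution in Lemma~\ref{lem:channel} is a standard device \citep{HWX15,BBH18}. Graphs with many planted cliques were used by \citet{Dug14} in a reduction to a recovery problem. Our contribution is to exchange entire layers of cliques for independent noise and to stack the layers so that the true noise becomes irrelevant.

Section~\ref{sec:prelim} collects definitions and basic facts. Section~\ref{sec:noise} shows that layers of cliques cannot be told from layers that contain noise. Section~\ref{sec:reduction} turns these layers into tournaments and proves Theorem~\ref{thm:main}.

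\section{Preliminaries}\label{sec:prelim}

A \emph{tournament} $T$ on $V=[n]=\{1,\dots,n\}$ contains exactly one of the arcs $u\to v$ and $v\to u$ for any two alternatives $u\ne v$. A \emph{profile} is a list of linear orders on $V$, one for each voter, written from best to worst. The \emph{margin} of $u$ over $v$ is the number of voters who prefer $u$ to $v$ minus the number who prefer $v$ to $u$. A profile \emph{induces} $T$ if all arcs of $T$ have positive margin. We write $\dim T$ for the majority dimension.

A \emph{block relation} is a set of the form $(I_1\times J_1)\cup\dots\cup(I_t\times J_t)$, where $I_1,J_1,\dots,I_t,J_t$ are pairwise disjoint subsets of $V$. The first two of the following facts are due to \citet{EM64} and \citet{Ste59}, respectively.

\begin{observation}\label{obs:voters}
Let $n\ge2$.
\begin{enumerate}[label=(V\arabic*),leftmargin=3.2em]
\item For every block relation, there are two voters whose margin is $2$ on its pairs, $-2$ on their reverses, and $0$ on all other pairs.
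\item At most $n^{2nk}$ tournaments on $[n]$ have majority dimension at most $k$.
\item Adding an alternative that loses to all others does not change the majority dimension.
\end{enumerate}
\end{observation}

\begin{proof}
For (V1), let $W$ be the set of remaining alternatives, fix an order of each set, and let a bar denote its reversal. Take the voters $I_1J_1\cdots I_tJ_tW$ and $\bar W\bar I_t\bar J_t\cdots\bar I_1\bar J_1$. For (V2), there are at most $2(n!)^k\le n^{2nk}$ profiles with between $1$ and $k$ voters. For (V3), append the new alternative to every order, or delete it from every order.
\end{proof}

An \emph{array} assigns a nonnegative integer to each unordered pair $e\subseteq[n]$. Graphs are arrays with entries in $\{0,1\}$, and $G\vee G'$ is the union of two graphs. For $S\subseteq[n]$, the graph $K_S$ consists of all pairs inside $S$. In particular, $K_e$ has the single edge $e$. Logarithms are natural unless a base is given.

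Two sequences of distributions are \emph{indistinguishable} if, for every randomized polynomial-time algorithm, the difference between its acceptance probabilities on them tends to $0$ as $n\to\infty$. An algorithm \emph{distinguishes} two classes of tournaments if it accepts each member of the first with probability at least $2/3$ and each member of the second with probability at most $1/3$.

\begin{definition}[Planted clique hypothesis]\label{def:pc}
For $p=p(n)$, the hypothesis $\PC(p)$ states that $G$ and $G\vee K_S$ are indistinguishable for every fixed $\alpha\in(0,1/2)$. Here $G\sim G(n,p)$, and $S$ is an independent, uniformly random set of $\lfloor n^{1/2-\alpha}\rfloor$ vertices.
\end{definition}

This is the formulation of \citet[Hypothesis~1]{HWX15}, with $p$ allowed to depend on $n$. From now on, $p$ is either $1/2$ or $1/\log^2n$.\footnote{The usual low-degree evidence applies to both densities. Let $D\le\log^{1.9}n$. The part of the likelihood ratio of degree between $1$ and $D$ has squared norm at most $\sum_{v=2}^{2D}n^{-2\alpha v}(1+v^2/p)^{\min\{D,v^2\}}$, as one sees by grouping edge sets by their number $v$ of vertices. This tends to $0$ because $\min\{D,v^2\}\le v\sqrt D$. Our proofs do not use this fact.}

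We write $\Poi(\mu)$ for a Poisson variable with mean $\mu$. Independent sums and random thinnings of Poisson variables are Poisson. We also use the standard facts
\begin{equation}\label{eq:poisson}
\Pr[\Poi(\mu)\ge m]\le\Bigl(\frac{3\mu}m\Bigr)^m
\qquad\text{and}\qquad
\frac{d}{d\mu}\E\,\psi(\Poi(\mu))=\E\bigl[\psi(\Poi(\mu)+1)-\psi(\Poi(\mu))\bigr]
\end{equation}
for $m>0$ and bounded $\psi$. All distributions that our algorithms draw from can be sampled in polynomial time up to an error of $n^{-\omega(1)}$ in total variation. Such errors affect none of the estimates, and we ignore them.

\section{Replacing Cliques with Noise}\label{sec:noise}

In this section, we define two random arrays. One consists almost entirely of cliques, and the other contains independent noise at every scale. We show that they are indistinguishable.

Fix a rational $\alpha\in(0,1/10)$ and let $d=\lceil8/\alpha\rceil$. Implicit constants may depend on $\alpha$, and $n$ is always sufficiently large. Put
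\[
s=\lfloor n^{1/2-\alpha}\rfloor,\qquad z=n^{-\alpha},\qquad q=z^2\,\frac{s(s-1)}{n(n-1)}=\Theta(n^{-1-4\alpha}).
\]
For $j=0,\dots,d$, let $S_j$ be the random set obtained by choosing $s$ vertices uniformly and keeping each of them independently with probability $jz$. Thus $S_0=\emptyset$. A given vertex lies in $S_j$ with probability $jzs/n$, and a given pair lies in $S_j$ with probability $j^2q$.

Since Vandermonde matrices are invertible, there are unique rationals $c_0,\dots,c_d$ with
\begin{equation}\label{eq:moments}
\sum_{j=0}^dc_j\,j^m=\begin{cases}1&\text{if }m=2,\\0&\text{if }m\in\{0,\dots,d\}\setminus\{2\},\end{cases}
\end{equation}
where $0^0=1$. Let $C=\sum_j|c_j|$ and $\kappa=\sum_{j\colon c_j>0}c_jj^2$. Both are constants, and $\kappa\ge1$.

\subsection{A Single Clique}\label{sec:single}

The next lemma says that, as far as efficient algorithms can see, adding the cliques $K_{S_j}$ with the signed weights $c_j$ has the same effect as adding single edges. The error is small enough to be summed over more than $n$ steps.

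\begin{lemma}\label{lem:single}
Assume $\PC(p)$, and let $G\sim G(n,p)$. Let $f$ map each graph on $[n]$ to the probability that a given randomized polynomial-time algorithm accepts it. Then
\[
\Delta(f):=\sum_{j=0}^dc_j\,\E f(G\vee K_{S_j})-q\sum_e\E\bigl[f(G\vee K_e)-f(G)\bigr]
\]
satisfies $|\Delta(f)|\le n^{-3}$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Relabeling the input at random does not change $\Delta(f)$, so we may assume that $f$ is invariant under permutations of the vertices. We construct a statistic that is tiny on $G$ and has mean $\Delta(f)$ on $G\vee K_S$, where $S$ is a uniformly random set of size $s$.

For a set $H$ of pairs, let $v(H)$ be the number of vertices it covers, and let
\[
\chi_H(G)=\prod_{e\in H}\frac{G_e-p}{\sqrt{p(1-p)}}.
\]
These functions form an orthonormal basis with respect to $G(n,p)$. We write $\hat f(H)$ for the coefficients of $f$, and all norms refer to $G(n,p)$.

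\emph{Step 1: the statistic.} For $U\subseteq[n]$, let $f_U(G)$ be the expected value of $f$ after all pairs not contained in $U$ have been resampled from $G(n,p)$. This operation keeps the terms $\hat f(H)\chi_H$ for which $H$ lies inside $U$ and deletes the others. Let $U_j$ contain each vertex independently with probability $jz$, and define
\[
D=\sum_{j=0}^dc_j\,\E_{U_j}f_{U_j}-z^2\sum_e(f_e-f_\emptyset).
\]
Since $v(H)=2$ exactly when $H$ is a single pair,
\[
\hat D(H)=\Bigl(\sum_jc_j(jz)^{v(H)}-z^2\,\mathbf 1[v(H)=2]\Bigr)\hat f(H).
\]
By \eqref{eq:moments}, this vanishes for $v(H)\le d$. As $\|f\|_2\le1$, we obtain
\begin{equation}\label{eq:null}
\|D\|_2\le C(dz)^{d+1}=O(n^{-8}).
\end{equation}
Resampling the pairs not contained in $U$ turns $G\vee K_S$ into a graph distributed as $G\vee K_{S\cap U}$, and $S\cap U_j$ is distributed as $S_j$. Moreover, $z^2\Pr[e\subseteq S]=q$. Hence
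\begin{equation}\label{eq:mean}
\E D(G\vee K_S)=\Delta(f).
\end{equation}

\emph{Step 2: the planted statistic is close to a polynomial of low degree.} By symmetry, $D(G\vee K_S)$ has the same distribution as $D^+(G):=D(G\vee K_{[s]})$. Write $D^+=P+Q$, where $P$ collects the terms with $v(H)\le d$ in the expansion of $D^+$.

For each $U$, the function $g_U(G)=f_U(G\vee K_{[s]})$ takes values in $[0,1]$ and depends only on pairs inside $U$. So $\hat g_U(H)=0$ unless $H$ lies inside $U$, and the Cauchy--Schwarz inequality gives
\[
\sum_{v(H)>d}\bigl(\E_{U_j}\hat g_{U_j}(H)\bigr)^2\le\sum_{v(H)>d}(jz)^{v(H)}\,\E_{U_j}\bigl[\hat g_{U_j}(H)^2\bigr]\le(dz)^{d+1}.
\]
The functions $g_e$ and $g_\emptyset$ do not contribute to $Q$. Therefore,
\begin{equation}\label{eq:tail}
\|Q\|_2\le C(dz)^{(d+1)/2}=O(n^{-4}).
\end{equation}

\emph{Step 3: $\|P\|_4=O(\|P\|_2)$.} The permutations of $[n]$ that preserve $[s]$ leave $P$ invariant. They have $O(1)$ orbits on the sets $H$ with $v(H)\le d$. Thus $P$ is a linear combination of $O(1)$ orthonormal functions
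\[
\sigma_{\mathcal O}=|\mathcal O|^{-1/2}\sum_{H\in\mathcal O}\chi_H,
\]
one for each orbit $\mathcal O$. By the triangle inequality, it suffices to show that $\E\sigma_{\mathcal O}^4=O(1)$.

Suppose that the members of $\mathcal O$ cover $a$ vertices in $[s]$ and $b$ vertices outside, so that $|\mathcal O|=\Theta(s^an^b)$. The expectation of $\chi_{H_1}\chi_{H_2}\chi_{H_3}\chi_{H_4}$ vanishes unless every pair that occurs lies in at least two of the four sets. In that case, every covered vertex is covered by at least two of them. The union then covers at most $2a$ vertices in $[s]$ and at most $2b$ outside.

If each of these vertices is covered by exactly two of the sets, then every pair that occurs does so exactly twice, and the expectation is $1$. There are $O(|\mathcal O|^2)$ such quadruples. Otherwise, one of the two bounds on the number of vertices is strict. There are $O(|\mathcal O|^2/s)$ such quadruples. Each factor in the definition of $\chi_H$ has absolute value at most $p^{-1/2}$, so each of these quadruples contributes at most $p^{-d^2}=o(s)$. This proves the claim.

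\emph{Step 4: the test.} Suppose that $|\Delta(f)|>n^{-3}$ for infinitely many $n$, and consider such an $n$. By \eqref{eq:mean}, we have $\|P\|_2\ge|\E P|=|\Delta(f)|>n^{-3}$. By Step~3 and the Paley--Zygmund inequality applied to $P^2$,
\[
\Pr\bigl[|P|\ge\tfrac12\|P\|_2\bigr]\ge\frac9{16}\cdot\frac{\|P\|_2^4}{\|P\|_4^4}=\Omega(1).
\]
Together with \eqref{eq:tail} and Markov's inequality, this shows that $|D(G\vee K_S)|\ge n^{-3}/3$ with probability $\Omega(1)$. By \eqref{eq:null}, we have $|D(G)|\le n^{-3}/9$ with probability $1-o(1)$.

On any given graph, $D$ is a linear combination, with bounded coefficients, of $O(n^2)$ success probabilities of polynomial-time experiments. Repeating the experiments, we can estimate $D$ within $n^{-3}/10$ in polynomial time and with probability $1-o(1)$. Accepting when the estimate has absolute value above $2n^{-3}/9$ contradicts $\PC(p)$.
\end{proof}

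\subsection{Layers}\label{sec:layers}

For a parameter $\lambda>0$, we define three kinds of random arrays. All random choices in these definitions are independent.
\begin{itemize}
\item A \emph{noise layer} $N$ has independent $\Poi(\lambda)$ entries.
\item A \emph{clique layer} $A$ is the sum, over all $j\ge1$ with $c_j>0$, of $\Poi(\lambda c_j/q)$ independent copies of $K_{S_j}$.
\item A \emph{residual layer} $R$ is the sum, over all $j\ge1$ with $c_j<0$, of $\Poi(\lambda|c_j|/q)$ independent copies of $K_{S_j}$.
\end{itemize}
By \eqref{eq:moments}, each single entry of $A$ and each single entry of $N+R$ is $\Poi(\kappa\lambda)$. For an integer $L\ge1$, we take independent layers and form the arrays
\begin{equation}\label{eq:stacks}
X=N_0+\sum_{i=1}^L2^iA_i\qquad\text{and}\qquad X'=N_0+\sum_{i=1}^L2^i(N_i+R_i).
\end{equation}
The parameters $\lambda$ and $L$, and a further parameter $M$ that bounds the noise, are efficiently computable functions of $n$. We call them \emph{admissible} if
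\begin{enumerate}[label=(A\arabic*),leftmargin=3.2em]
\item $\lambda\le\log^2n$ and $L=O(\log n)$;
\item $pM^2\le0.9\lambda^2$;
\item $\eta:=\Pr[\Poi(\lambda)>M-2]=n^{-\omega(1)}$.
\end{enumerate}
Conditions (A2) and (A3) let a noise layer hide a clique of twice its weight.

\begin{lemma}\label{lem:channel}
For admissible parameters, there is a randomized polynomial-time map $\Psi$ from graphs to arrays with the following property. For every $S\subseteq[n]$ and $G\sim G(n,p)$, the total variation distance between $\Psi(G\vee K_S)$ and $N+2K_S$ is at most $n^2\eta$.
\end{lemma}

\begin{proof}
Let $\pi$ be the distribution of $\Poi(\lambda)$, and let $\pi_1$ be the distribution of $\Poi(\lambda)+2$ conditioned on being at most $M$. For $2\le m\le M$, conditions (A2) and (A3) give
\[
p\,\pi_1(m)=\frac{p\,m(m-1)}{(1-\eta)\lambda^2}\,\pi(m)\le\pi(m).
\]
Hence $\pi_0=(\pi-p\pi_1)/(1-p)$ is a probability distribution. The map $\Psi$ independently replaces each edge by a sample from $\pi_1$ and each non-edge by a sample from $\pi_0$. The entries of $\Psi(G\vee K_S)$ are independent. Those outside $K_S$ have distribution $\pi$. Those in $K_S$ have distribution $\pi_1$, which is at distance $\eta$ from that of $\Poi(\lambda)+2$.
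\end{proof}

\begin{lemma}\label{lem:stack}
Assume $\PC(p)$. For admissible parameters, $X$ and $X'$ are indistinguishable.
\end{lemma}

\begin{proof}
We replace the clique layers one after the other, starting with the lightest, and we carry out each replacement continuously. For $t\in[0,1]$, let a superscript $(t)$ denote a layer with parameter $t\lambda$ in place of $\lambda$. For $1\le i\le L$, define
\[
X_{i,t}=N_0+\sum_{1\le l<i}2^l(N_l+R_l)+2^i\bigl(N^{(t)}+R^{(t)}+A^{(1-t)}\bigr)+\sum_{i<l\le L}2^lA_l,
\]
with all layers independent. In distribution, $X_{1,0}=X$, $X_{i,1}=X_{i+1,0}$ for $i<L$, and $X_{L,1}=X'$.

Let $\varphi$ map each array to the probability that a given randomized polynomial-time algorithm accepts it. We differentiate $\E\varphi(X_{i,t})$ with respect to $t$, using \eqref{eq:poisson}. The mean of each entry of $N^{(t)}$ has derivative $\lambda$. For each $j\ge1$, the mean number of copies of $K_{S_j}$ in $R^{(t)}+A^{(1-t)}$ has derivative $-\lambda c_j/q$, whatever the sign of $c_j$. Since $\sum_jc_j=0$ and $S_0=\emptyset$, the derivative of $\E\varphi(X_{i,t})$ equals $-(\lambda/q)\Delta_{i,t}$, where
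\[
\Delta_{i,t}=\sum_{j=0}^dc_j\,\E\varphi(X_{i,t}+2^iK_{S_j})-q\sum_e\E\bigl[\varphi(X_{i,t}+2^iK_e)-\varphi(X_{i,t})\bigr].
\]
Integrating over $t$ and summing over $i$ gives
\begin{equation}\label{eq:hybrid}
\E\varphi(X)-\E\varphi(X')=\frac{\lambda L}q\;\E_{i,t}\,\Delta_{i,t},
\end{equation}
where $i$ and $t$ are uniformly distributed.

The array $X_{i,t}$ contains a noise layer of weight $2^{i-1}$. That is, $X_{i,t}=2^{i-1}N_{i-1}+Y_{i,t}$, where $Y_{i,t}$ is independent of $N_{i-1}$. Consequently, for every set $S$,
\[
X_{i,t}+2^iK_S=2^{i-1}(N_{i-1}+2K_S)+Y_{i,t}.
\]
Consider the following algorithm on an input graph $\Gamma$. It samples $i$, $t$, and $Y_{i,t}$, and it runs the given algorithm on $2^{i-1}\Psi(\Gamma)+Y_{i,t}$. This takes polynomial time. Let $f(\Gamma)$ be the acceptance probability. By Lemma~\ref{lem:channel}, for every $S$, including the empty set and single pairs,
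\[
\bigl|\E f(G\vee K_S)-\E_{i,t}\,\E\varphi(X_{i,t}+2^iK_S)\bigr|\le n^2\eta.
\]
It follows that $|\E_{i,t}\Delta_{i,t}-\Delta(f)|\le(C+qn^2)n^2\eta=n^{-\omega(1)}$. By Lemma~\ref{lem:single} and (A1), the right-hand side of \eqref{eq:hybrid} is $O(n^{1+4\alpha}\log^3n\cdot n^{-3})$ in absolute value, which tends to~$0$.
\end{proof}

\section{The Reduction}\label{sec:reduction}

We obtain tournaments from $X$ and $X'$ by comparing their entries with thresholds. The heaviest noise layer of $X'$ then randomizes a constant fraction of the arcs, which forces many voters. For $X$, we pay for voters in two ways. Representing the clique layers takes about $2^L\sqrt n$ voters. In addition, we must repair the arcs on which $N_0$ pushes an entry across its threshold.

At density $1/2$, admissibility requires a large $\lambda$. About a fraction $2^{-L}$ of the arcs then needs repair, and the two costs balance at $2^L=n^{1/4}$. At density $1/\log^2n$, we may take $\lambda$ to be a small constant. The layer $N_0$ can then reach the threshold $2^L$ only through a long chain of carries in binary addition. This is so unlikely that $2^L=n^\alpha$ suffices and no repair is needed.

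\subsection{Construction}\label{sec:construction}

Split the alternatives into $V_1=\{1,\dots,\lfloor n/2\rfloor\}$ and $V_2=[n]\setminus V_1$. Each $v\in V_2$ has a positive integer \emph{threshold} $\tau_v$. For an array $Y$, the tournament $T(Y)$ has the following arcs.
\begin{enumerate}[label=(T\arabic*),leftmargin=3.2em]
\item Inside $V_1$ and inside $V_2$, we have $u\to v$ whenever $u<v$.
\item For $u\in V_1$ and $v\in V_2$, we have $u\to v$ if $Y_{uv}\ge\tau_v$, and $v\to u$ otherwise.
\end{enumerate}
Table~\ref{tab:parameters} lists the parameters for the two parts of Theorem~\ref{thm:main}. There,
\[
\mu=\lambda+\kappa\lambda(2^{L+1}-2)
\]
is the common mean of the entries of $X$ and $X'$. The offsets $r_v$ are uniform in $\{0,\dots,2^L-1\}$ and are independent of each other and of the layers.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}cccccc@{}}\toprule
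Case & $p$ & $\lambda$ & $M$ & $L$ & $\tau_v$\\\midrule
(a) & $1/\log^2n$ & $2^{-6/\alpha}/(6\kappa)$ & $\frac12\lambda\log n$ & $\lfloor\alpha\log_2n\rfloor$ & $2^L$\\
(b) & $1/2$ & $\log^2n$ & $1.3\lambda$ & $\lfloor\frac14\log_2n\rfloor$ & $\lfloor\mu\rfloor+r_v$\\\bottomrule
\end{tabular}
\caption{Parameters of the reduction.}
\label{tab:parameters}
\end{table}

Both choices are admissible. Condition (A1) is clear. For (A2), note that $pM^2$ equals $\lambda^2/4$ in case~(a) and $0.845\lambda^2$ in case~(b). For (A3), we have $\eta\le\exp(-\Omega(\log n\log\log n))$ by \eqref{eq:poisson} in case~(a), and $\eta\le\exp(-\Omega(\log^2n))$ by the Chernoff bound in case~(b).

\subsection{Correctness}\label{sec:correctness}

We first explain how to turn arrays into voters. We then bound $\dim T(X)$ from above and $\dim T(X')$ from below.

For an array $Y$, let $\cost(Y)$ be the least number of block relations contained in $V_1\times V_2$, with repetitions allowed, such that each $(u,v)\in V_1\times V_2$ lies in exactly $Y_{uv}$ of them. Clearly, $\cost(Y+Y')\le\cost(Y)+\cost(Y')$. Let $\tau=\max_v\tau_v$.

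\begin{lemma}\label{lem:cost}
\begin{enumerate}[label=(\roman*)]
\item Every array $Y$ satisfies $\dim T(Y)\le2\cost(Y)+4\tau$.
\item Every array $Y$ satisfies $\cost(Y)\le\max_{u\in V_1}\sum_{v\in V_2}Y_{uv}$.
\item With probability $1-n^{-\omega(1)}$, a clique layer $A$ satisfies $\cost(A)=O(n^{1/2+2\alpha}\log^4n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\cost(Y)$ block relations that represent $Y$, together with the block relations $V_1\times\{v\in V_2\colon\tau_v\le a\}$ for $a=1,\dots,\tau-1$. Use two voters for each of them, as in (V1). Add $2\tau-1$ voters who list first $V_2$ and then $V_1$, both in increasing order. These last voters decide the pairs in (T1). For $u\in V_1$ and $v\in V_2$, the margin of $u$ over $v$ is
\[
2Y_{uv}+2(\tau-\tau_v)-(2\tau-1)=2(Y_{uv}-\tau_v)+1,
\]
which gives (T2).

(ii) For each $u\in V_1$, form a list in which each $v\in V_2$ occurs $Y_{uv}$ times. For fixed $a$, consider the pairs $(u,v)$ such that $v$ is the $a$-th entry in the list of $u$. They form a block relation with blocks of the form $I_v\times\{v\}$. Together, these relations represent $Y$.

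(iii) The number of cliques of $A$ that contain a given vertex is Poisson with mean
\[
\sum_{j\colon c_j>0}\frac{\lambda c_j}q\cdot\frac{jzs}n=O(\lambda n^{1/2+2\alpha}).
\]
Let $g$ be this mean rounded up. Assign each clique independently and uniformly to one of $g$ groups. The number of cliques in a given group that contain a given vertex is Poisson with mean at most~$1$. By \eqref{eq:poisson} and a union bound, all these numbers are at most $\log n$ with probability $1-n^{-\omega(1)}$. Assume that this is the case, and order the cliques within each group.

Fix a group and two positive integers $a,b\le\log n$. For each clique $K$ of the group, let $I_K$ be the set of $u\in V_1$ for which $K$ is the $a$-th clique of the group containing $u$. Let $J_K$ be the set of $v\in V_2$ for which $K$ is the $b$-th clique of the group containing $v$. These sets are pairwise disjoint, so $\bigcup_KI_K\times J_K$ is a block relation. Whenever a clique contains both $u\in V_1$ and $v\in V_2$, its contribution to $A_{uv}$ is counted for exactly one group and one pair $(a,b)$. Hence $\cost(A)\le g\log^2n$, and the claim follows from (A1).
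\end{proof}

\begin{lemma}\label{lem:few}
With probability $1-o(1)$, we have $\dim T(X)\le n^{1/2+4\alpha}$ in case~(a) and $\dim T(X)\le n^{3/4+3\alpha}$ in case~(b).
\end{lemma}

\begin{proof}
Let $Z=\sum_{i=1}^L2^iA_i$, so that $X=N_0+Z$. By (A3) and Lemma~\ref{lem:cost}(iii), the following hold with probability $1-o(1)$:
\begin{equation}\label{eq:good}
\text{all entries of $N_0$ are at most $M$},\qquad\cost(Z)=O(2^Ln^{1/2+2\alpha}\log^4n).
\end{equation}
In both cases, $\tau=O(2^L\log^2n)$. Call $(u,v)\in V_1\times V_2$ \emph{critical} if $Z_{uv}<\tau_v\le X_{uv}$. The tournaments $T(X)$ and $T(Z)$ differ exactly on the critical pairs.

\emph{Case (a).} Under \eqref{eq:good}, a critical pair satisfies $2^L-M\le Z_{uv}\le2^L-1$. The binary expansion of such a number has at least $L-\lceil\log_2M\rceil\ge L/2$ ones. The number of ones in the binary expansion is subadditive, and $Z_{uv}$ is a sum of $\sum_i(A_i)_{uv}$ powers of two. Hence $\sum_i(A_i)_{uv}\ge L/2$. This sum is $\Poi(\kappa\lambda L)$. By \eqref{eq:poisson}, it is that large with probability at most
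\[
(6\kappa\lambda)^{L/2}=2^{-3L/\alpha}=O(n^{-3}).
\]
So, with probability $1-o(1)$, condition \eqref{eq:good} holds and no pair is critical. Then $T(X)=T(Z)$, and Lemma~\ref{lem:cost}(i) gives $\dim T(X)=O(n^{1/2+3\alpha}\log^4n)$.

\emph{Case (b).} Fix layers that satisfy \eqref{eq:good}, so that only the offsets are random. For fixed $u$, the pairs $(u,v)$ are critical independently, each with probability at most $M2^{-L}$. By the Chernoff bound, with probability $1-o(1)$ every $u\in V_1$ lies in at most $2nM2^{-L}$ critical pairs.

Let $F$ be the array that agrees with $N_0$ on the critical pairs and is zero elsewhere. Then $T(X)=T(Z+F)$. By Lemma~\ref{lem:cost}(ii),
\[
\cost(F)\le2nM^22^{-L}=O(n^{3/4}\log^4n).
\]
Now Lemma~\ref{lem:cost}(i) and \eqref{eq:good} give $\dim T(X)=O(n^{3/4+2\alpha}\log^4n)$.
\end{proof}

\begin{lemma}\label{lem:many}
There is a constant $\delta>0$, depending only on $\alpha$, such that in both cases $\dim T(X')\ge\delta n/\log n$ with probability at least $0.9$.
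\end{lemma}

\begin{proof}
Write $X'=2^LN_L+Y$, where $Y$ is independent of $N_L$. For $u\in V_1$ and $v\in V_2$, the tournament $T(X')$ contains $u\to v$ if and only if
\begin{equation}\label{eq:flip}
(N_L)_{uv}\ge2^{-L}(\tau_v-Y_{uv}).
\end{equation}
Given $Y$ and the thresholds, these events are independent. Call $(u,v)$ \emph{free} if the conditional probability of \eqref{eq:flip} lies in $[\theta,1-\theta]$. We claim that, for a suitable constant $\theta>0$, each pair is free with probability at least $0.99$.

In case~(a), we have $\E Y_{uv}\le\kappa\lambda2^{L+1}$. By Markov's inequality, $Y_{uv}<2^L$ with probability at least $1-2\kappa\lambda\ge0.99$. In that event, \eqref{eq:flip} says that $(N_L)_{uv}\ge1$. This has the constant probability $1-\exp(-\lambda)\in(0,1)$.

In case~(b), the entry $Y_{uv}$ has mean $\mu-2^L\lambda$ and variance at most $2\kappa\lambda4^L$. By Chebyshev's inequality, it lies within $15\sqrt{\kappa\lambda}\,2^L$ of its mean with probability at least $0.99$. In that event, the right-hand side of \eqref{eq:flip} lies within $15\sqrt{\kappa\lambda}+1$ of $\lambda$. Since $\lambda\to\infty$, the central limit theorem bounds the probability of \eqref{eq:flip} away from $0$ and $1$. This proves the claim.

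By Markov's inequality, with probability at least $0.98$, at least half of the pairs in $V_1\times V_2$ are free. There are then at least $n^2/10$ free pairs, so every tournament has conditional probability at most $\exp(-\theta n^2/10)$. Put $\delta=\theta/40$. By (V2), at most $\exp(\theta n^2/20)$ tournaments have dimension below $\delta n/\log n$. Their total conditional probability tends to $0$.
\end{proof}

We now have all the ingredients for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a rational $\alpha\in(0,1/10)$ with $4\alpha\le\varepsilon$, take the parameters from the relevant row of Table~\ref{tab:parameters}, and let $\delta$ be as in Lemma~\ref{lem:many}. Suppose that a randomized polynomial-time algorithm distinguishes the two classes of tournaments in the theorem. Given an array $Y$, sample the thresholds and run this algorithm on $T(Y)$. By Lemma~\ref{lem:few}, the array $X$ is accepted with probability at least $2/3-o(1)$. By Lemma~\ref{lem:many}, the array $X'$ is accepted with probability at most $1/3+0.1$. This contradicts Lemma~\ref{lem:stack}.
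\end{proof}

\begin{remark}
If one counts only the \emph{distinct} orders in a profile, then $\PC(1/2)$ already yields the gap of part~(a). Use case~(b) with $L=\lceil3\log_2n\rceil$, which is still admissible. With probability $1-o(1)$, no pair is critical, because $n^2M2^{-L}\to0$. The weights $2^i$ only repeat voters, and the numbers $\tau-\tau_v$ can be represented by $L$ distinct block relations using their binary expansions. So $O(n^{1/2+2\alpha}\log^5n)$ distinct orders induce $T(X)$. On the other hand, $k$ fixed orders induce at most $n^{2k}$ tournaments as their multiplicities vary, since these tournaments correspond to regions of an arrangement of at most $\binom n2$ hyperplanes in $\mathbb R^k$. Hence (V2), and with it Lemma~\ref{lem:many}, also holds for the number of distinct orders.
\end{remark}

\appendix

\section{The Approximation Algorithm}\label{app:alg}

This appendix contains the proof of Theorem~\ref{thm:alg}. The algorithm maintains weights on the arcs and repeatedly adds two voters who favor the heavy arcs.

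\subsection{Finding Two Good Voters}

For a matrix $B$ indexed by $V$ and sets $I,J\subseteq V$, let $B(I,J)$ be the sum of its entries in $I\times J$. We use the following theorem of \citet{AN06}. There are an absolute constant $c_*\in(0,1]$ and a deterministic polynomial-time algorithm that, given a rational matrix $B$, finds sets $I,J$ with
\[
|B(I,J)|\ge c_*\max_{I',J'}|B(I',J')|.
\]
We may take $c_*$ to be rational. Let $h=\lceil\log_2n\rceil$ and $\gamma_k=c_*/(8kh)$. The passage from linear orders to cuts in the next lemma, with its logarithmic loss, is due to \citet{CMM07}. We include a short proof.

\begin{lemma}\label{lem:cut}
Given a tournament $T$ with $\dim T\le k$ and a rational probability distribution $w$ on its arcs, one can find in polynomial time disjoint sets $I,J$ such that the weight of the arcs from $I$ to $J$ exceeds the weight of the arcs from $J$ to $I$ by at least $\gamma_k$.
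\end{lemma}

\begin{proof}
Let $B$ be the skew-symmetric matrix with $B_{uv}=w(u\to v)$ for every arc $u\to v$. In a profile of at most $k$ voters that induces $T$, every arc has margin at least $1$. So, for some voter, the sum of $B_{uv}$ over all pairs in which this voter prefers $u$ to $v$ is at least $1/k$.

Label the alternatives by $h$-bit strings that increase along the order of this voter. For a string $b$ of length less than $h$, let $I_b$ and $J_b$ be the sets of alternatives whose labels begin with $b0$ and $b1$. Each pair in the above sum lies in exactly one set $I_b\times J_b$. Hence there is a length such that
\[
\sum_bB(I_b,J_b)\ge\frac1{kh},
\]
where $b$ ranges over the strings of that length. The left-hand side is the expectation of $\sum_{b,b'}\xi_b\xi_{b'}B(I_b,J_{b'})$ for independent uniform signs $\xi_b$. Fix signs that attain at least the expectation, and split the double sum into four parts according to $(\xi_b,\xi_{b'})$. This shows that $|B(I',J')|\ge1/(4kh)$ for some sets $I',J'$.

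The algorithm of \citet{AN06} therefore finds sets $I,J$ with $|B(I,J)|\ge2\gamma_k$. After exchanging them if necessary, $B(I,J)\ge2\gamma_k$. Skew-symmetry gives $B(I\cap J,I\cap J)=0$, so
\[
B(I,J)=B(I\setminus J,\,J)+B(I\cap J,\,J\setminus I).
\]
One of the two pairs of disjoint sets on the right has the required property.
\end{proof}

\subsection{Boosting}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Applying (V1) to the block relation $\{u\}\times\{v\colon u\to v\}$ for every alternative $u$ gives a profile of $2n$ voters that induces $T$. In particular, $k=\dim T\le2n$.

Suppose first that $k$ is known, and let $\gamma=\gamma_k$. Give each arc weight $1$, and repeat the following step $r=\lceil8h/\gamma^2\rceil$ times. Apply Lemma~\ref{lem:cut} to the normalized weights, and add the two voters that (V1) provides for $I\times J$. For each arc $e$, let $x_e$ be $1$ if $e$ leads from $I$ to $J$, let it be $-1$ if $e$ leads from $J$ to $I$, and let it be $0$ otherwise. Multiply the weight of $e$ by $1-\gamma x_e/2$.

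Each step multiplies the total weight by at most $1-\gamma^2/2$. The final total weight is thus less than $n^2\exp(-r\gamma^2/2)$. Suppose that some arc $e$ has margin at most $0$ in the resulting profile. This margin is twice the sum of $x_e$ over all steps. Since $1-y\ge\exp(-y-y^2)$ for $|y|\le1/2$, the final weight of $e$ is at least $\exp(-r\gamma^2/4)$. It follows that $r\gamma^2/4<2\log n\le2h$, contrary to the choice of $r$. Hence the profile induces $T$. It has $2r=O(k^2\log^3n)$ voters.

As $k$ is not known, we run this procedure for each value in $\{1,\dots,2n\}$ and discard the runs that fail to induce $T$. We return the smallest remaining profile, or the profile of $2n$ voters if that is smaller. There are polynomially many steps, and all weights are rationals of polynomial length. The approximation ratio is
\[
O\bigl(\min\{k\log^3n,\;n/k\}\bigr)=O(\sqrt n\log^{3/2}n).\qedhere
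\]
\end{proof}

\end{document}
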